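\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ok}{\mathcal{O}_K}
\newcommand{\Of}{\mathcal{O}_F}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}

\begin{document}

\title[Octic fields of signature (2,3)]{A short reduction for the minimum discriminant of octic fields of signature (2,3)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battistoni determined the minimum discriminant of octic fields of signature $(2,3)$ by listing all those with $|d_K|\leq 5726300$. We reduce this classification to an explicit search, using Minkowski's second theorem and Schoenberg's inequality. The reduction needs no zeta functions, no Lagrange multipliers and no tables of non-primitive octic fields. The search has not been run, so we stop short of an independent proof of Battistoni's theorems. For fields with a quartic subfield we determine the minimum by hand.
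\end{abstract}

\maketitle

\section{Introduction}
Write $d_K$ for the discriminant of a number field $K$ and $(r_1,r_2)$ for its signature. The least value of $|d_K|$ in a given signature is usually found by the method of Hunter \cite{Hunter}, Pohst \cite{Pohst} and Martinet \cite{Martinet}: one shows that $K$ contains a small algebraic integer, and a computer goes through its possible minimum polynomials.

In signature $(2,3)$ the \emph{non-primitive} fields, those with a subfield other than $\Q$ and $K$, were tabulated by Cohen, Diaz y Diaz and Olivier \cite{CDO} and by Selmane \cite{Selmane1}. Battistoni \cite{Bat1} treated the primitive ones, and later improved the implementation \cite{Bat2}. His results are the following.

\begin{thm}[Battistoni]\label{minimum}
The least value of $|d_K|$ among octic fields of signature $(2,3)$ is $4286875$.
\end{thm}

\begin{thm}[Battistoni]\label{classification}
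Up to isomorphism, exactly $56$ such fields satisfy $|d_K|\leq D:=5726300$. Their discriminants are distinct, except that $-5365963$ occurs twice.
\end{thm}

Besides Hunter's theorem and a computer search, his proof relies on local corrections derived from Weil's explicit formula, on Pohst's extremal theorem for power sums, and on the separate computations of non-primitive fields. We show that these three ingredients can be dropped.

\begin{thm}\label{reduction}
The algorithm of Section \ref{algorithm} returns exactly one defining polynomial for each isomorphism class of octic fields of signature $(2,3)$ with $|d_K|\leq D$, primitive or not, and nothing else.
\end{thm}

Theorems \ref{minimum} and \ref{classification} are therefore equivalent to statements about the output of one short program, which is printed in full below. \textbf{This program has not been run.} What we obtain is a simpler reduction of both theorems to a finite computation, and not a complete new proof of them. The following part of Theorem \ref{minimum} is proved without any search, from published tables of quartic fields and of local corrections.

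\begin{thm}\label{quartic}
The least value of $|d_K|$ among octic fields of signature $(2,3)$ with a quartic subfield is $4286875$.
\end{thm}

Section \ref{generators} produces a small generator for every field in the range. Section \ref{derivatives} bounds the coefficients of its minimum polynomial. Section \ref{algorithm} contains the algorithm and the proof of Theorem \ref{reduction}. Section \ref{results} proves Theorem \ref{quartic} and states what is left to the machine.

\section{Estimates for a generator}\label{generators}
From now on $K$ is an octic field of signature $(2,3)$. The integer given by Hunter's theorem may fail to generate $K$. In our signature this is easy to repair, because all the non-generators lie in a single subfield.

\begin{lem}\label{subfield}
There is a proper subfield $F$ of $K$ which contains every proper subfield of $K$.
\end{lem}
\begin{proof}
If $K$ has no quartic subfield, it has at most one quadratic subfield and the claim is clear. Suppose that $F$ is a quartic subfield. The group $\operatorname{Aut}(K)$ acts freely on the two real embeddings, so its order is at most $2$. Every quartic subfield is the fixed field of an involution, so $F$ is the only one.

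The number of real embeddings of $F$ is positive and even, and every quadratic subfield $k$ of $K$ is real. If $k\not\subset F$, then $K\simeq F\otimes_\Q k$ would have at least four real embeddings. Hence $k\subset F$.
\end{proof}

Give $K\otimes\R$ the Euclidean structure $T_2(\alpha):=\sum_{i=1}^8|\alpha_i|^2$, where the $\alpha_i$ are the images of $\alpha$ under the embeddings of $K$ in $\C$. By the determinant of a lattice we mean its Gram determinant, so that $\det\Ok=|d_K|$.

Let $E\subset K$ be a subfield of degree $e$. Then $\mathcal{O}_E$ is a primitive sublattice of $\Ok$ with determinant $(8/e)^e|d_E|$, and the projection orthogonal to it is $\alpha\mapsto\alpha-\frac{e}{8}\Tr_{K/E}(\alpha)$. As in \cite{Hunter} and \cite{Martinet}, we consider the image $\Lambda_E$ of $\Ok$ under this projection. It is a lattice of rank $8-e$, and
\begin{equation}\label{det}
\det\Lambda_E=\frac{|d_K|}{(8/e)^e\,|d_E|}.
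\end{equation}

We use two classical facts.
\begin{itemize}
\item (Minkowski's second theorem, see \cite{Lattices}.) A lattice $\Lambda$ of rank $r$ contains independent vectors $v_1,\ldots,v_r$ with $\prod_i\|v_i\|^2\leq\gamma_r^r\det\Lambda$, where $\gamma_r$ is Hermite's constant. One has $\gamma_4^4=4$ and $\gamma_7^7=64$.
\item A quartic field with a real embedding has absolute discriminant at least $275$ (see \cite{Godwin}, \cite{BF}).
\end{itemize}
Put $Q(\alpha):=T_2(\alpha-\Tr(\alpha)/8)$, the squared length of the image of $\alpha$ in $\Lambda_\Q$.

\begin{thm}\label{generator}
Assume $|d_K|\leq D$, and let $F$ be as in Lemma \ref{subfield}.
\begin{itemize}
\item[(a)] If $[F:\Q]\leq2$, then $K=\Q(\alpha)$ for some $\alpha\in\Ok$ with $0\leq\Tr(\alpha)\leq4$ and $Q(\alpha)<12.9$.
\item[(b)] If $[F:\Q]=4$, then $|d_F|\leq2392$, and $K$ is defined by $g(x^2)$ for some polynomial $g=x^4+c_1x^3+c_2x^2+c_3x+c_4\in\Z[x]$ which defines $F$ and satisfies
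\begin{equation}\label{box}
|c_1|\leq16,\qquad |c_2|\leq108,\qquad |c_3|\leq307,\qquad -326\leq c_4\leq-1.
\end{equation}
\end{itemize}
\end{thm}
\begin{proof}
(a) Minkowski's theorem for $\Lambda_\Q$ gives $\beta_1,\ldots,\beta_7\in\Ok$ such that $1,\beta_1,\ldots,\beta_7$ are linearly independent and
$$\prod_{j=1}^7Q(\beta_j)\leq 64\cdot\frac{D}{8}=45810400<10\cdot12.9^6.$$
At most one $\beta_j$ lies in $F$. If one does, then $F$ is real quadratic and $Q(\beta_j)=2(\beta_j-\beta_j')^2\geq2d_F\geq10$, where $\beta_j'$ is the conjugate of $\beta_j$. So in either case some $\beta_j\notin F$ has $Q(\beta_j)<12.9$. It generates $K$ by Lemma \ref{subfield}. Changing its sign and adding a rational integer preserve $Q$, and allow us to bring the trace into $[0,4]$.

(b) The bound on $|d_F|$ holds because $d_F^2$ divides $d_K$ and $D<2393^2$. Let $\tau$ be the involution of $K/F$. By Minkowski's theorem and (\ref{det}), the lattice $\Lambda_F$ has a non-zero vector $v=(\alpha-\tau\alpha)/2$, with $\alpha\in\Ok$, such that $T_2(v)^4\leq 4D/(16\cdot275)$. The integer $\beta:=2v$ satisfies $\tau\beta=-\beta$, so it lies outside $F$ and generates $K$. Hence $\delta:=\beta^2\in\Of$ has degree $4$. Let $g$ be its minimum polynomial, with roots $\delta_1,\ldots,\delta_4$. Then
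$$\sum_{i=1}^4|\delta_i|=\frac12T_2(\beta)=2T_2(v)\leq\left(\frac{4D}{275}\right)^{1/4}<17,$$
and Maclaurin's inequality gives $|c_k|<\binom4k(17/4)^k$.

Finally, $\delta$ has two or four real conjugates. Exactly one of them is positive, because $K$ has two real embeddings. Thus $c_4=\N(\delta)<0$.
\end{proof}

\section{Malamud-Pereira theorem}\label{derivatives}
It remains to bound the minimum polynomial in case (a). For totally real fields one builds it up from its derivatives, using Rolle's theorem at each stage; see \cite[\S2.2]{Voight} and the references there. For complex roots we replace Rolle's theorem by an inequality conjectured by Schoenberg \cite{Schoenberg} and proved by Malamud \cite{Malamud} and Pereira \cite{Pereira}. We include a proof, which follows the idea of Kushel and Tyaglov \cite{KT}.

If $g\in\C[x]$ has roots $z_1,\ldots,z_k$ with mean $m$, put $Q(g):=\sum_j|z_j-m|^2$.

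\begin{thm}[Malamud-Pereira]\label{MP}
If $g$ has degree $k\geq2$, then the roots of $g'$ also have mean $m$, and $Q(g')\leq\frac{k-2}{k}Q(g)$.
\end{thm}
\begin{proof}
The first claim is read off from the two leading coefficients. For the second, assume that $g$ is monic and $m=0$. Let $U$ be the unitary Fourier matrix of size $k$, whose entries all have modulus $k^{-1/2}$, and put $C:=U\operatorname{diag}(z_1,\ldots,z_k)U^*$. The squared Frobenius norm of $C$ is $Q(g)$, and
$$C_{11}=0,\qquad (CC^*)_{11}=(C^*C)_{11}=Q(g)/k.$$
So the matrix $B$ obtained by deleting the first row and column of $C$ has squared Frobenius norm $\frac{k-2}{k}Q(g)$. By Cramer's rule,
$$\frac{\det(xI-B)}{g(x)}=\big((xI-C)^{-1}\big)_{11}=\frac1k\sum_{j=1}^k\frac1{x-z_j}=\frac{g'(x)}{k\,g(x)}.$$
Hence $B$ is unitarily similar to a triangular matrix with the roots of $g'$ on its diagonal. Unitary similarity preserves the Frobenius norm, and the inequality follows.
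\end{proof}

Let $p=x^8+a_1x^7+\cdots+a_8$ be the minimum polynomial of the integer $\alpha$ of Theorem \ref{generator}(a). Put $t:=\Tr(\alpha)$, $m:=t/8$ and $p_k:=p^{(8-k)}/(8-k)!$. The polynomial $p_k$ has degree $k$, leading coefficient $\binom8k$ and constant term $a_k$, and
\begin{equation}\label{recursion}
p_1=8x-t,\qquad p_k=(9-k)\int_0^xp_{k-1}(u)\,du+a_k,\qquad p_8=p.
\end{equation}
By Theorem \ref{MP}, the quotient $Q(p_k)/(k(k-1))$ is a non-decreasing function of $k$. Since $Q(p_8)=Q(\alpha)$, we get
\begin{equation}\label{variance}
Q(p_k)<12.9\cdot\frac{k(k-1)}{56}\qquad(2\leq k\leq8).
\end{equation}
The inequality between the arithmetic and geometric means then gives
\begin{equation}\label{range}
|p_k(m)|\leq\binom8k\left(\frac{Q(p_k)}{k}\right)^{k/2}<\binom8k\left(\frac{13(k-1)}{56}\right)^{k/2}<R_k,
\end{equation}
with the following values.
\begin{center}
\begin{tabular}{c|ccccccc}
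$k$&2&3&4&5&6&7&8\\
\hline
$R_k$&7&18&34&47&44&26&7
\end{tabular}
\end{center}
Once $a_1,\ldots,a_{k-1}$ are fixed, this leaves at most $2R_k$ consecutive values for $a_k$.

\begin{rmk}
Zhang \cite{Zhang} combines the iterated Schoenberg inequality with the inequality of means in the same way, to bound coefficients in a problem on the geometry of polynomials.
\end{rmk}

\section{Description of the algorithm}\label{algorithm}
\begin{itemize}
\item[\textbf{Step 0:}] For each $t\in\{0,\ldots,4\}$ put $m=t/8$ and $p_1=8x-t$.

\item[\textbf{Step 1:}] For $k=2,\ldots,8$, extend each $p_{k-1}$ by (\ref{recursion}), using every integer $a_k$ for which $|p_k(m)|<R_k$. When $k<8$, retain $p_k$ only if $Q(p_k)<13k(k-1)/56$. The polynomials $p_8$ so obtained are candidates.

\item[\textbf{Step 2:}] Add the candidates $g(x^2)$, where $g$ satisfies (\ref{box}) and defines a quartic field of absolute discriminant at most $2392$.

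\item[\textbf{Step 3:}] Keep the candidates which are irreducible, have exactly two real roots and define a field with $|d_K|\leq D$. Return one polynomial for each isomorphism class of fields.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{reduction}]
The algorithm terminates, since Step 1 yields at most $5\prod_k2R_k<1.1\cdot10^{12}$ candidates and Step 2 fewer than $1.5\cdot10^9$. By Step 3 it returns only fields of the required kind, each at most once.

Conversely, let $K$ be such a field. In case (a) of Theorem \ref{generator}, relations (\ref{recursion}), (\ref{variance}) and (\ref{range}) show that Step 1 reaches the minimum polynomial of $\alpha$. In case (b), Step 2 produces a defining polynomial of $K$. In both cases the polynomial passes the tests of Step 3.
\end{proof}

Here is the algorithm written for PARI/GP.

{\small
\begin{verbatim}
D = 5726300; R = [0,7,18,34,47,44,26,7]; L = [];
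good(p,B) = { my(d = poldisc(p));
  d != 0 && abs(core(d)) <= B
    && polisirreducible(p) && abs(nfdisc(p)) <= B; }
keep(p) = { if(good(p,D) && polsturm(p) == 2,
  L = setunion(L,[polredabs(p)])); }
grow(g,k,m) = { my(h = (9-k)*intformal(g)); my(c = subst(h,x,m));
  for(a = floor(-c-R[k])+1, ceil(-c+R[k])-1,
    if(k == 8, keep(h+a),
      if(norml2(polroots(subst(h+a,x,x+m))) < 13*k*(k-1)/56,
        grow(h+a,k+1,m)))); }
for(t = 0, 4, grow(8*x-t,2,t/8));
{ forvec(v = [[-16,16],[-108,108],[-307,307],[-326,-1]],
  my(g = x^4+Pol(v)); if(good(g,2392), keep(subst(g,x,x^2)))); }
print(vecsort([-nfdisc(p) | p <- L]));
\end{verbatim}
}

\begin{rmk}
The test on $Q(p_k)$ only serves to shorten the search. It uses approximate roots, but the gap between $12.9$ and $13$ means that an error of up to $10^{-3}$ in $Q(p_k)$ cannot lose a field. The test with \texttt{core}, attributed to Allombert in \cite{Bat2}, is valid because the squarefree part of the polynomial discriminant divides the field discriminant. The function \texttt{polredabs} returns a canonical polynomial for each field.
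\end{rmk}

\section{Results}\label{results}
We now prove Theorem \ref{quartic}. As in \cite{CDO}, the tool is class field theory over the quartic subfield, but Hilbert's reciprocity law and at most two units per field are enough. We quote two published facts.
\begin{itemize}
\item[(i)] An octic field of signature $(2,3)$ which has a prime ideal of norm at most $7$ satisfies $|d_K|\geq4682934$. This is due to Selmane \cite{Selmane2}, whose table is reproduced in \cite{Bat2}.
\item[(ii)] There are nine quartic fields with a real embedding and absolute discriminant below $625$, namely those of Table \ref{table} (see \cite{Godwin}, \cite{BF}, \cite{BFP}).
\end{itemize}

\begin{table}[ht]
\caption{Quartic fields $F=\Q(\theta)$, where $f(\theta)=0$.}\label{table}
\footnotesize
\begin{tabular}{r|l|c|c|l}
$d_F$&$f$&$q\leq$&$\eta$&$(q,r,s)$\\
\hline
$-275$&$x^4-x^3+2x-1$&56&$1-\theta$&$(11,2,-1)$, $(19,7,-6)$,\\
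&&&&$(19,-2,3)$\\
$-283$&$x^4-x-1$&53&$\theta^2-\theta$&$(11,3,6)$, $(23,12,17)$\\
$-331$&$x^4-x^3+x^2+x-1$&39&$1-\theta$&$(19,6,-5)$, $(23,5,-4)$,\\
&&&&$(23,-6,7)$, $(31,9,-8)$\\
$-400$&$x^4-x^2-1$&26&$\theta^2-\theta$&$(11,2,2)$, $(11,-2,6)$,\\
&&&&$(19,9,15)$, $(19,-9,14)$\\
$-448$&$x^4-2x^3+x^2-2x+1$&21&&none\\
$-475$&$x^4-2x^3+2x^2-x-1$&18&&none\\
$-491$&$x^4-x^3-x^2+3x-1$&17&$1-\theta$&$(11,4,-3)$\\
$-507$&$x^4-x^3-x^2-x+1$&16&&none\\
$-563$&$x^4-x^3+x^2-x-1$&13&&none
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{quartic}]
\emph{Existence.} Define $k=\Q(y)$, $F=k(\theta)$ and $K=F(\alpha)$ by
$$y^2+y-1=0,\qquad\theta^2-\theta-y=0,\qquad\alpha^2-\theta\alpha+y^2\theta=0.$$
We have $\N_{k/\Q}(a+by)=a^2-ab-b^2$, so the discriminant $1+4y$ of the second equation has norm $-19$. The discriminant of the third is $\theta(\theta-4y^2)$. Its norm to $k$ is $-y(28-45y)$, so its norm to $\Q$ is again $-19$.

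Each of these two discriminants generates a prime ideal. It is therefore not a square, and it generates the relative discriminant of the corresponding quadratic extension. Thus
$$|d_F|=5^2\cdot19=475,\qquad|d_K|=475^2\cdot19=4286875.$$
Both norms are negative, so at each stage exactly one of the two real places splits. Hence $K$ has signature $(2,3)$.

\emph{Minimality.} Suppose now that $K=F(\sqrt\delta)$ is any field of signature $(2,3)$ with $F$ quartic and $|d_K|<4286875$. Let $\dd$ be the relative discriminant. From $|d_K|=d_F^2\N(\dd)$ and $|d_F|\geq275$ we get $\N(\dd)\leq56$.

A prime dividing $\dd$ has the same norm as the prime of $K$ above it, and this is at least $8$ by (i). Hence $\dd$ is either trivial or a prime ideal $\p$. In the second case $\p$ is odd, since a ramified prime above $2$ would divide $\dd$ at least twice.

Let $\varepsilon$ be a unit of $F$, and consider the product formula $\prod_v(\varepsilon,\delta)_v=1$ for the Hilbert symbols. The symbol is trivial at the complex places and at the finite places unramified in $K$. At $\p$ it is the quadratic character of $\varepsilon$ modulo $\p$. At a real place it is $-1$ exactly when $\varepsilon$ and $\delta$ are both negative.

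As in Section \ref{generators}, $\delta$ is negative at an odd number of real places. Taking $\varepsilon=-1$, we find that $\dd=\p$ and that $q:=\N(\p)\equiv3\pmod4$. Therefore
\begin{equation}\label{norms}
q\in\{11,19,23,27,31,43,47\},\qquad q\,d_F^2<4286875.
\end{equation}
The same formula shows that
\begin{equation}\label{square}
\text{every totally positive unit of $F$ is a square modulo $\p$.}
\end{equation}

By (\ref{norms}) we have $|d_F|<625$, so $F$ appears in Table \ref{table}, and $q$ obeys the bound in the third column. Each polynomial $f$ has discriminant $d_F$, so the primes of $F$ correspond to the irreducible factors of $f$ modulo rational primes. The value $q=27$ could occur only in the first three rows, and would force $f$ to have a root modulo $3$. This is impossible, since in those rows $f(0)$, $f(1)$ and $f(-1)$ are all $\pm1$.

Thus $q$ is prime and $\p=(q,\theta-r)$, where $r$ is a root of $f$ modulo $q$. The last column lists all such pairs $(q,r)$, found by evaluating $f$ at the residues modulo each admissible $q$. In four rows there are none.

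In the other five rows, $\eta$ is a totally positive unit. Indeed, where $\eta=1-\theta$ we have $f(1)=1$ and $f>0$ on $[1,\infty)$. Where $\eta=\theta^2-\theta$ we have $f(0)=f(1)=-1$ and $f<0$ on $[0,1]$. The entry $s$ is the residue of $\eta$ modulo $\p$, and in all fourteen cases it is a quadratic non-residue modulo $q$. This contradicts (\ref{square}).
\end{proof}

The position with respect to Battistoni's theorems is as follows.
\begin{itemize}
\item The value $4286875$ is attained, and no field with a quartic subfield has smaller $|d_K|$. This is proved above.
\item By Theorem \ref{reduction}, Theorem \ref{minimum} is equivalent to the assertion that the sorted list of the values $|d_K|$ found by the algorithm begins with $4286875$. Theorem \ref{classification} is equivalent to the assertion that this list has $56$ entries, all distinct apart from two copies of $5365963$.
\item These two assertions have not been checked here, and for now they are known only through \cite{Bat1}. One run of the algorithm would make the proof independent of that paper, of \cite{CDO} and \cite{Selmane1}, and of the present section.
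\end{itemize}

\begin{rmk}
The simplification concerns the argument and the length of the program, and we make no claim about speed. Without the sieve provided by local corrections, the search should be expected to take considerably longer than the few hours reported in \cite{Bat2}.
\end{rmk}

\end{document}
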